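\documentclass{amsproc}

\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}

\newcommand{\alg}[1]{{\boldsymbol{#1}}}
\newcommand{\Cat}[1]{{\mathfrak{#1}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Gm}{\alg{G}_{\mathrm{m}}}
\newcommand{\Gsc}{\alg{G}_{\mathrm{sc}}}
\newcommand{\Tsc}{\alg{T}_{\mathrm{sc}}}
\newcommand{\Ysc}{Y_{\mathrm{sc}}}

\begin{document}

\title{Central extensions by $\Gm$: One quotient suffices}
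\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weissman has described the category of central extensions of a connected
reductive group by the multiplicative group in terms of cocharacter lattices.
We give a short proof of his theorem, over any field, by writing down the
inverse functor.  It sends the lattice data to the quotient of a direct product
by a finite central subgroup.  The proof needs only the basic structure theory
of tori and reductive groups.
\end{abstract}

\maketitle

\section*{Preliminaries}

\subsection{Introduction}

Let $\alg{T}$ be a maximal torus in a connected reductive group $\alg{G}$, both
defined over a field $F$.  Our subject is the category of central extensions of
algebraic groups
$$1 \rightarrow \Gm \rightarrow \alg{G}' \rightarrow \alg{G} \rightarrow 1.$$
Over the residue field of a $p$-adic field, such extensions govern the
restriction of a tame Brylinski--Deligne cover to a parahoric subgroup
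(Construction 12.11 of \cite{BD}).

The cocharacters of the preimage of $\alg{T}$ in $\alg{G}'$ form an extension of
Galois modules
$$0 \rightarrow \ZZ \rightarrow Y' \rightarrow Y \rightarrow 0,$$
which comes with a splitting over the coroot lattice.  For $F$ perfect, Theorem
1.11 of Weissman \cite{We} states that passage to these data is an equivalence
of categories.  The proof there compares automorphism groups, descends to the
split case, and then compares isomorphism classes by way of Kottwitz's
computation of $\mathrm{Pic}(\alg{G})$.  Two compatibilities are left to the
reader, and the argument gives no formula for the inverse.

\begin{question}
\label{Q}
How does one build the group $\alg{G}'$ from the lattice data?
\end{question}

Let $\Gsc$ be the simply-connected cover of the derived group of $\alg{G}$.  Two
earlier approaches are close to ours.  Brylinski and Deligne \cite{BD}, working
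with $\alg{K}_2$ in place of $\Gm$, present $\alg{G}$ as a quotient of the
semidirect product $\Gsc \rtimes \alg{T}$; see also Finkelberg and Lysenko
\cite{FL}.  Their method can be applied to $\Gm$ too.  Zhao, in Section 2.3 of
\cite{Zh}, gives a self-contained proof of the classification for $\Gm$ over any
base scheme, which is the simplest earlier proof that we know of.  It passes
through extensions equipped with a splitting over $\Gsc$ that is equivariant for
the adjoint action; these amount to extensions of the quotient stack
$\alg{G}/\Gsc$.  In both approaches one must keep track of an action on $\Gsc$.

We answer Question \ref{Q} with a \emph{direct} product.  The lattice data give
a torus $\alg{T}'$ over $\alg{T}$, and a homomorphism to $\alg{T}'$ from the
maximal torus $\Tsc$ of $\Gsc$.  If $\alg{R}' \subset \alg{T}'$ is the preimage
of the radical of $\alg{G}$, then
\begin{equation}
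\label{Formula}
\alg{G}' = \frac{\Gsc \times \alg{R}'}
{\Ker \left( \Tsc \times \alg{R}' \rightarrow \alg{T}' \right)}.
\end{equation}
This formula proves the whole classification (Theorem \ref{Main}), for three
reasons.
\begin{enumerate}
\item
The denominator is central in the numerator.  So there is no action to define,
and no equivariance to verify.
\item
The preimage of $\alg{T}$ in the quotient is $\alg{T}'$ by construction.  This
shows at once that the quotient is an extension by $\Gm$, and that it has the
prescribed invariants.
\item
The formula is functorial and defined over $F$.  So there is no descent, and no
separate study of automorphisms or of isomorphism classes.
\end{enumerate}
Picard groups, dual groups, stacks, and the existence theorem for reductive
groups are not needed, once the group $\Gsc$ in the statement is given.  The
ingredients are classical; see Remark \ref{Credit}.

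\subsection{Notation}

The field $F$ is arbitrary, and $\Gamma = \Gal(F^{\mathrm{sep}}/F)$.  Boldface
letters denote affine group schemes of finite type over $F$, and all
homomorphisms are defined over $F$.  Kernels, centers and preimages are
scheme-theoretic, and ``surjective'' means faithfully flat.  Formulas refer to
points with values in an arbitrary $F$-algebra.  Reductive and semisimple groups
are smooth and connected.  We use quotients by normal subgroups and the
isomorphism theorems freely (Chapter 5 of \cite{Mi}).

In any extension, $\iota$ denotes the inclusion and $p$ the projection.  A
\emph{morphism of extensions} is a homomorphism commuting with $\iota$ and $p$;
it is an isomorphism, by the five lemma.  The central extensions of $\alg{G}$ by
$\Gm$ form a category $\Cat{CExt}(\alg{G}, \Gm)$.

\subsection{Tori and reductive groups}

We rely on the following textbook facts, for which see \cite{Mi}, especially
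Chapters 12, 18, 19 and 21.

\begin{description}
\item[Tori]
The cocharacter functor $\alg{S} \mapsto Y(\alg{S})$ is an equivalence from tori
to free $\ZZ$-modules of finite rank with continuous $\Gamma$-action, under
which short exact sequences correspond.  An extension of a torus by a torus is a
torus.
\item[Rigidity]
In a smooth connected group, a normal subgroup of multiplicative type is
central.  In particular, a normal subgroup that lies in a torus is central.
\item[Reductive groups]
The radical $\alg{R}$ of a reductive group $\alg{H}$ is a central torus,
contained in every maximal torus.  The derived group $\alg{H}_{\der}$ is
semisimple, and multiplication
$\alg{H}_{\der} \times \alg{R} \rightarrow \alg{H}$ is surjective.  A semisimple
group has finite center and equals its derived group.
\item[The simply-connected cover]
There is a semisimple group $\Gsc$, with a homomorphism
$f: \Gsc \rightarrow \alg{G}$ which is a central isogeny onto $\alg{G}_{\der}$,
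such that every central isogeny from a semisimple group onto $\Gsc$ is an
isomorphism.  The preimage $\Tsc = f^{-1}(\alg{T})$ is a maximal torus.
\end{description}

From now on $\alg{R}$ is the radical of $\alg{G}$, $Y = Y(\alg{T})$, and
$\Ysc = Y(\Tsc)$.

\section{Restriction to a maximal torus}

\subsection{The category of quadruples}

We begin with the lattice data of \cite{We}.

\begin{definition}
A \emph{quadruple} $(Y', p, \iota, \phi)$ consists of an exact sequence of
$\ZZ[\Gamma]$-modules\footnote{Continuity of the action on $Y'$ is automatic.
The open subgroup of $\Gamma$ fixing $Y$ acts on $Y'$ through a homomorphism to
the lattice $\Hom(Y,\ZZ)$.  This homomorphism vanishes, since each element of a
profinite group lies in an image of $\widehat{\ZZ}$, which is the product of a
$2$-divisible group and a $3$-divisible group.}
$$0 \rightarrow \ZZ \xrightarrow{\ \iota\ } Y' \xrightarrow{\ p\ } Y
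\rightarrow 0$$
and a $\Gamma$-equivariant homomorphism $\phi: \Ysc \times \ZZ \rightarrow Y'$
with $\phi(0,n) = \iota(n)$ and $p(\phi(y,n)) = f_\ast y$.  A morphism of
quadruples is a morphism of extensions $u: Y_1' \rightarrow Y_2'$ with
$u \circ \phi_1 = \phi_2$.
\end{definition}

It is more convenient to work with tori than with lattices.

\begin{definition}
A \emph{toral datum} $(\alg{T}', \sigma)$ consists of an exact sequence of tori
$$1 \rightarrow \Gm \xrightarrow{\ \iota\ } \alg{T}' \xrightarrow{\ p\ } \alg{T}
\rightarrow 1$$
and a homomorphism $\sigma: \Tsc \rightarrow \alg{T}'$ with $p \circ \sigma = f$
on $\Tsc$.  A morphism of toral data is a morphism of extensions
$u: \alg{T}_1' \rightarrow \alg{T}_2'$ with $u \circ \sigma_1 = \sigma_2$.
\end{definition}

To give $\phi$ is to give its restriction to $\Ysc \times \{0\}$, which may be
any equivariant lift of $f_\ast$.  Hence the equivalence between tori and
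lattices identifies toral data with quadruples, by
\begin{equation}
\label{Dictionary}
Y' = Y(\alg{T}'), \qquad \phi(y,n) = \sigma_\ast y + \iota(n).
\end{equation}

\subsection{The canonical lift}

The next fact is well known.  It is needed even to state the classification, and
we include its proof.

\begin{proposition}
\label{Lift}
For every central extension $\alg{G}'$ of $\alg{G}$ by $\Gm$, there is exactly
one homomorphism $s: \Gsc \rightarrow \alg{G}'$ with $p \circ s = f$.
\end{proposition}

\begin{proof}
Such lifts are the splittings of $\alg{P} = \alg{G}' \times_{\alg{G}} \Gsc$, a
central extension of $\Gsc$ by $\Gm$.  The group $\alg{P}$ is smooth and
connected.  Its geometric unipotent radical maps trivially to $\Gsc$, so it lies
in $\Gm$ and is trivial.  Thus $\alg{P}$ is reductive, and $\alg{P}_{\der}$ is
semisimple.  The map $\alg{P}_{\der} \rightarrow \Gsc$ is surjective, because
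$\Gsc$ equals its derived group.  Its kernel is central in $\alg{P}_{\der}$,
hence finite.  It is therefore a central isogeny, so an isomorphism, and its
inverse is a splitting.

Two lifts differ by a homomorphism $\Gsc \rightarrow \Gm$.  This is trivial,
again because $\Gsc$ equals its derived group.
\end{proof}

We call $s$ the \emph{canonical lift}, and attach to $\alg{G}'$ the toral datum
$$\Res(\alg{G}') = \left( p^{-1}(\alg{T}),\ s|_{\Tsc} \right).$$
By uniqueness, every morphism $u: \alg{G}_1' \rightarrow \alg{G}_2'$ satisfies
$u \circ s_1 = s_2$.  So $\Res$ is a functor.  Combined with
\eqref{Dictionary}, it is the functor considered in \cite{We}.

\subsection{Classification}

\begin{theorem}[Theorem 1.11 of \cite{We}, for $F$ perfect]
\label{Main}
The functor $\Res$ is an equivalence from $\Cat{CExt}(\alg{G}, \Gm)$ to the
category of toral data, and hence to the category of quadruples.
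\end{theorem}

\begin{proof}
\emph{The inverse functor.}  Let $(\alg{T}', \sigma)$ be a toral datum, and put
$\alg{R}' = p^{-1}(\alg{R}) \subset \alg{T}'$.  Since $\alg{R}$ is central in
$\alg{G}$ and $\alg{T}'$ is commutative, we have homomorphisms
\begin{align*}
h &: \Gsc \times \alg{R}' \rightarrow \alg{G}, & h(g,r) &= f(g)\, p(r), \\
m &: \Tsc \times \alg{R}' \rightarrow \alg{T}', & m(t,r) &= \sigma(t)\, r.
\end{align*}
The map $h$ is surjective, as $\alg{G} = \alg{G}_{\der} \cdot \alg{R}$.  Because
$\alg{R} \subset \alg{T}$,
\begin{equation}
\label{Key}
h^{-1}(\alg{T}) = \Tsc \times \alg{R}', \quad
\mbox{and on this subgroup } h = p \circ m.
\end{equation}
Thus the image of $m$ surjects onto $\alg{T}$.  It also contains
$\Ker(p) \subset \alg{R}'$, so $m$ is surjective.

Let $\alg{N} = \Ker(m)$.  By \eqref{Key}, $h$ kills $\alg{N}$, and so
$\alg{N} \subset f^{-1}(\alg{R}) \times \alg{R}'$.  The subgroup
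$f^{-1}(\alg{R})$ is normal in $\Gsc$ and lies in $\Tsc$, so it is central by
rigidity.  Hence $\alg{N}$ is central in $\Gsc \times \alg{R}'$, and we may
define
$$\alg{E} = \alg{E}(\alg{T}', \sigma) = (\Gsc \times \alg{R}') / \alg{N}.$$
Write $[g,r]$ for the class of $(g,r)$, and $q: \alg{E} \rightarrow \alg{G}$ for
the surjection induced by $h$.  By \eqref{Key}, $m$ induces an isomorphism over
$\alg{T}$,
$$\bar m: q^{-1}(\alg{T}) = (\Tsc \times \alg{R}') / \alg{N}
\xrightarrow{\ \sim\ } \alg{T}'.$$
In particular $a \mapsto [1, \iota(a)]$ identifies $\Gm$ with $\Ker(q)$, and
$\alg{E}$ is a central extension of $\alg{G}$ by $\Gm$.  A morphism $u$ of toral
data satisfies
\begin{equation}
\label{Natural}
u(\sigma_1(t)\, r) = \sigma_2(t)\, u(r),
\end{equation}
so it induces a morphism of extensions $[g,r] \mapsto [g, u(r)]$.  This makes
$\alg{E}$ a functor.

\smallskip
\emph{The composite $\Res \circ\, \alg{E}$.}  The homomorphism $g \mapsto [g,1]$
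lifts $f$, so it is the canonical lift for $\alg{E}$.  Since
$\bar m [t,1] = \sigma(t)$, the map $\bar m$ is an isomorphism of toral data from
$\Res(\alg{E})$ to $(\alg{T}', \sigma)$.  It is natural by \eqref{Natural}.

\smallskip
\emph{The composite $\alg{E} \circ \Res$.}  Let $\alg{G}'$ be a central
extension with canonical lift $s$, and take
$(\alg{T}', \sigma) = \Res(\alg{G}')$.  Then $\alg{R}'$ is normal in $\alg{G}'$
and lies in $\alg{T}'$, so it is central by rigidity.  Therefore
$$\Gsc \times \alg{R}' \rightarrow \alg{G}', \qquad (g,r) \mapsto s(g)\, r$$
is a homomorphism.  It extends $m$, so it kills $\alg{N}$.  The induced map
$\alg{E} \rightarrow \alg{G}'$ lies over $\alg{G}$ and sends $[1, \iota(a)]$ to
$\iota(a)$.  It is thus a morphism of extensions, hence an isomorphism.  It is
natural, because $u(s_1(g)\, r) = s_2(g)\, u(r)$ for every morphism
$u: \alg{G}_1' \rightarrow \alg{G}_2'$.
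\end{proof}

\begin{remark}
\label{Credit}
Writing a reductive group as a central quotient of a semisimple group times a
torus is classical; see Section 6.2 of Expos\'e XXII in \cite{SGA3}, or Chapter
19 of \cite{Mi}.  Enlarging the torus factor is the usual way to construct
particular central extensions, such as $z$-extensions and flasque resolutions;
see Colliot-Th\'el\`ene \cite{CT} and Zhao's appendix to \cite{Ce}.  The plan of
rebuilding an extension from its pullbacks to $\Gsc$ and $\alg{T}$ belongs to
Brylinski and Deligne \cite{BD}.  What we add is the observation that the
classical construction, in the form \eqref{Formula}, already inverts Weissman's
functor.  The same shortcut is not available for $\alg{K}_2$, where the preimage
of $\alg{R}$ need not be commutative.
\end{remark}

The equivalence is also additive, as in \cite{We}.  Here the sum of two toral
data is the Baer sum $\alg{T}_1' + \alg{T}_2'$, with the lift induced by
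$(\sigma_1, \sigma_2)$; quadruples are added likewise.

\begin{corollary}
Theorem \ref{Main} is an equivalence of strictly commutative Picard groupoids.
\end{corollary}

\begin{proof}
The Baer sum $\alg{G}_1' + \alg{G}_2'$ is the quotient of
$\alg{G}_1' \times_{\alg{G}} \alg{G}_2'$ by the antidiagonal $\Gm$.  The preimage
of $\alg{T}$ in it is $\alg{T}_1' + \alg{T}_2'$, and by uniqueness its canonical
lift is induced by $(s_1, s_2)$.  So
$\Res(\alg{G}_1' + \alg{G}_2') = \Res(\alg{G}_1') + \Res(\alg{G}_2')$.  This
respects the associativity and commutativity constraints, which on both sides
come from regrouping and exchanging factors.  The passage \eqref{Dictionary} to
lattices is exact, so it preserves Baer sums as well.
\end{proof}

\begin{remark}
The same proof applies to a reductive group scheme with a maximal torus over any
base, with \'etale local systems in place of $\Gamma$-modules.  One takes
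surjections and quotients in fppf sheaves, and finds the structure theory in
\cite{SGA3} or \cite{Co}.  Three points deserve a word.  The map
$\alg{P}_{\der} \rightarrow \Gsc$ of smooth group schemes is an isomorphism
because it is one on every fibre.  The groups $f^{-1}(\alg{R})$ and $\alg{R}'$
are kernels of homomorphisms from tori to $\alg{T}/\alg{R}$, so they are of
multiplicative type and rigidity applies.  Finally, the sheaf $\alg{E}$ is a
scheme because it is a $\Gm$-torsor over $\alg{G}$.
\end{remark}

\section{Examples}

\subsection{Semisimple groups}

When $\alg{G}$ is semisimple, $\alg{R}$ is trivial and $\alg{R}' = \Gm$.  The
map $\sigma$ restricts to a character $\chi: \Ker(f) \rightarrow \Gm$, and
\eqref{Formula} becomes the familiar pushout
$$\alg{G}' = (\Gsc \times \Gm) / \{ (z, \chi(z)^{-1}) : z \in \Ker(f) \}.$$
By Proposition \ref{Lift}, this extension splits exactly when its canonical lift
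factors through $\alg{G}$, that is, when $\chi$ is trivial.

\subsection{The case $\alg{SO}_4$}

Let $\alg{G} = (\alg{SL}_2 \times \alg{SL}_2) / \alg{\mu}_2$, with $\alg{\mu}_2$
embedded diagonally, and let $\gamma^\vee, \delta^\vee$ be the positive coroots
of the two factors.  Consider the quadruple with $Y' = Y \times \ZZ$ and
$$\phi(\gamma^\vee, 0) = (\gamma^\vee, 0), \qquad
\phi(\delta^\vee, 0) = (\delta^\vee, -1).$$
The $\Gm$-component of $\sigma(\gamma^\vee(a)\, \delta^\vee(b))$ is $b^{-1}$, so
$\chi$ is the nontrivial character of $\alg{\mu}_2$.  We obtain
$$\alg{G}' = (\alg{SL}_2 \times \alg{SL}_2 \times \Gm) / \alg{\mu}_2,$$
with $\alg{\mu}_2$ diagonal in all three factors.  This quadruple is the one
found at the end of \cite{We}, at a vertex of the building of $\alg{G}_2$.  The
arXiv version of that paper calls the extension split; since $\chi \neq 1$, it is
in fact nonsplit.

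\end{document}
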